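# The exact rate in the very weak zero-one law for random ordered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_A(n)$ be the probability that the random ordered graph on $n$ vertices satisfies a first-order sentence $A$. Shelah proved that $f_A(n+1)-f_A(n)\to0$. We determine the optimal rate. For quantifier depth $q\ge 29$ it is $(\log n)^{q-3}\log\log n/n$. For $\Sigma_k$ sentences with $k\ge3$ it is $(\log n)^{k-2}/n$. For differences of order $r$, the optimal rates are the $r$-th powers of these. We also extend the law to logic with counting modulo a prime $p$, where it becomes a Lipschitz estimate involving both the real and the $p$-adic distance.

## 1. Introduction

Let $G_n$ be the random graph on $[n]=\{1,\dots,n\}$ with edge probability $1/2$. Sentences may use $=$, $<$ and adjacency $\sim$. Put
$$f(n)=f_A(n)=\Pr[G_n\models A],\qquad \Delta_hf(n)=f(n+h)-f(n),\qquad \Delta=\Delta_1 .$$
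A $\Sigma_k$ formula is a prenex formula with $k$ alternating blocks of quantifiers, the first existential. Its negation is $\Pi_k$. Logarithms are natural.

### Previous results

Compton, Henson and Shelah [CHS] showed that $f_A(n)$ need not converge. Shelah [Sh] proved the *very weak zero-one law* $\Delta f_A(n)\to0$ by a reduction to bounded-depth circuits.

The best result I know of is due to Boppana and Spencer [BS]; I quote it from [Sh, Discussion 4.2(5)]. For each $A$ there is a $t$ such that $\Delta_hf_A(n)\to0$ whenever $h=O(n/\log^tn)$, and no single $t$ works for all $A$. Quantitatively, the average-sensitivity method [Bo], applied to Shelah's circuit, costs a factor $\log n$ for every layer of quantifiers but one. It gives $\Delta f_A(n)=O((\log n)^{q-1}/n)$ for quantifier depth $q$, and $O((\log n)^{k-1}/n)$ for $\Sigma_k$ sentences.

For graphs *without* order, Kolaitis and Kopparty [KK] proved a modular convergence law for first-order logic with counting modulo a prime.

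### New results

Implied constants may depend on the sentence and on $r$ and $p$.

**Theorem 1 (quantifier depth).** For $q\ge3$ put
$$\omega_q(n)=\frac{(\log n)^{q-3}\log\log n}{n}.$$

(a) If $A$ has quantifier depth at most $q$, then $\Delta^rf_A(n)=O(\omega_q(n)^r)$ for every $r\ge1$.

(b) For every $q\ge29$ there is a sentence $A$ of quantifier depth $q$ such that $\limsup_n|\Delta^rf_A(n)|/\omega_q(n)^r>0$ for every $r\ge1$.

**Theorem 2 (alternation).** For $k\ge3$ put $\eta_k(n)=(\log n)^{k-2}/n$.

(a) If $A$ is a Boolean combination of $\Sigma_k$ sentences, then $\Delta^rf_A(n)=O(\eta_k(n)^r)$ for every $r\ge1$.

(b) There is a $\Sigma_k$ sentence $A$ such that $\limsup_n|\Delta^rf_A(n)|/\eta_k(n)^r>0$ for every $r\ge1$.

Thus both earlier rates improve, already for $r=1$, and the new rates are optimal up to constant factors. I do not know whether Theorem 1(a) is sharp for $3\le q\le28$.

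For a prime $p$, let $\mathrm{FO}[\mathrm{Mod}_p]$ be first-order logic with the extra quantifiers "the number of $y$ such that … is congruent to $i$ modulo $p$". Shelah's law fails for this logic, since it can say that $p$ divides $n$. Write $|h|_p=p^{-s}$, where $p^s$ is the largest power of $p$ dividing $h$.

**Theorem 3 (modular counting).** If $A\in\mathrm{FO}[\mathrm{Mod}_p]$ has quantifier depth $q$, then uniformly in $n\ge2$ and $h\ge1$,
$$|f_A(n+h)-f_A(n)|=O\!\left((\log n)^q\Big(\frac hn+|h|_p\Big)\right).$$

### Method

Shelah deletes random vertices from a larger graph. We delete blocks of vertices, separated by blocks that are never deleted. This makes the innermost quantifiers free of cost. Moreover, the innermost quantifier is nontrivial only if an earlier variable was chosen close to another variable or to an end of the order. There are only polylogarithmically many such choices, which turns one further $\log n$ into $\log\log n$.

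We pass between steps of size $h$ and steps of size $1$ using
$$\Delta_h^rf(n)=\sum_{0\le i_1,\dots,i_r<h}\Delta^rf(n+i_1+\dots+i_r).\tag{1}$$

## 2. Boolean functions

For $F:\{0,1\}^N\to\{0,1\}$, let $D(F)$ be its decision-tree depth. Let $\hat F(S)$ be its Fourier coefficient at $\chi_S(z)=(-1)^{\sum_{i\in S}z_i}$, and put $L_r(F)=\sum_{|S|=r}|\hat F(S)|$. *Slice $i$* is the set of inputs with exactly $i$ ones.

The random restriction $R_\rho$ independently leaves each variable free with probability $\rho$ and otherwise gives it a uniform value. Applying $R_\rho$ and then $R_{\rho'}$ gives $R_{\rho\rho'}$.

We use three known results. Here $c_0\ge1$ is an absolute constant.

* **Switching lemma** [H1]. If $F$ is a DNF of width $w$, then $\Pr[D(F|R_\rho)\ge t]\le(c_0\rho w)^t$.
* **Multi-switching lemma** [H2, Lemma 3.8]. Let $F_1,\dots,F_m$ be DNFs of width $w$, and let $2^s\ge2m$. With probability at least $1-m(c_0\rho w)^t$, there is a decision tree of depth at most $t$ at each of whose leaves every $F_i|R_\rho$ has decision-tree depth at most $s$.
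* **Fourier bounds** [Ta]. If $F$ has a circuit of bounded depth and size $N^{O(1)}$, there is $B=(\log N)^{O(1)}$ such that, for all $t\ge1$,
$$L_t(F)\le2B^t,\qquad\sum_{|S|\ge t}\hat F(S)^2\le2\cdot2^{-t/B}.$$

### 2.1 Differences across slices

**Lemma 4.** Fix $r\ge1$ and let $N=2j+r$. Suppose $F$ has a circuit of bounded depth and size $N^{O(1)}$, and let $g(i)$ be its mean on slice $i$. Then
$$|\Delta^rg(j)|=O\big(N^{-r}(1+L_r(F))\big).$$

*Proof.* Identify inputs with subsets of $[N]$. Choose a uniform $r$-set $T$ and a uniform $j$-subset $X$ of its complement. Then
$$\Delta^rg(j)=\mathbb E\sum_{U\subseteq T}(-1)^{r-|U|}F(X\cup U).$$
This expression is linear in $F$. For $\chi_S$, the inner sum is $(-2)^r\chi_S(X)$ if $T\subseteq S$, and is zero otherwise. So the expression vanishes on $\chi_S$ when $|S|<r$. When $|S|=r+s$, it equals
$$(-2)^r\binom{r+s}{r}\binom Nr^{-1}\kappa_s,$$
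where $\kappa_s$ is the mean of a character of degree $s$ on the middle slice of $\{0,1\}^{2j}$.

By symmetry, $\binom{2j}s\kappa_s$ is the coefficient of $x^s$ in $(1-x^2)^j$. Hence $\kappa_0=1$, and $\kappa_s=0$ for odd $s$. For even $s>0$,
$$|\kappa_s|=\binom j{s/2}\Big/\binom{2j}s\le\binom j{s/2}^{-1}\le\Big(\frac s{2j}\Big)^{s/2}.$$

Level $r$ of $F$ therefore contributes $O(N^{-r}L_r(F))$. The levels from $r+1$ to $\sqrt N$ contribute at most
$$O(N^{-r})\sum_{s\ge1}(2B)^{r+s}(2N^{-1/4})^s=o(N^{-r}).$$
The part of $F$ above level $\sqrt N$ has $L^2$ norm smaller than every negative power of $N$. Each of the slices $j,\dots,j+r$ has measure $\Omega(N^{-1/2})$. By Cauchy–Schwarz, this part also contributes $o(N^{-r})$. ∎

### 2.2 Circuits with one narrow gate on each path

In this subsection we consider families of functions indexed by $n$, on $N\le n$ variables. All constants are uniform within a family.

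A *junta* depends on $O(1)$ variables. A *wide OR* has $n^{O(1)}$ inputs, and a *narrow OR* has $(\log n)^{O(1)}$ inputs. A *combination* is a Boolean combination of $O(1)$ functions. Let $\mathcal C_0=\mathcal S_0$ be the class of juntas. For $j\ge1$:

* $\mathcal C_j$ consists of combinations of wide ORs of members of $\mathcal C_{j-1}$.
* $\mathcal S_j$ consists of combinations of wide ORs of members of $\mathcal S_{j-1}$ and narrow ORs of members of $\mathcal C_j$.

Each class contains the juntas and is closed under combinations.

**Lemma 5.** Fix $j,r\ge1$. Then $L_r(F)=O(\sigma^r)$, where $\sigma=(\log n)^{j-1}$ for $F\in\mathcal C_j$, and $\sigma=(\log n)^{j-1}\log\log n$ for $F\in\mathcal S_j$.

*Proof.* Call a family *$\sigma$-tame* if for every integer $J\ge1$ there is a $C$ with the following property. For large $n$, every member $F$ and every $\rho\le1/(C\sigma)$, the depth $D=D(F|R_\rho)$ satisfies
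$$\Pr[D>C\log n]\le Cn^{-J},\qquad\mathbb E D^J\le C.$$
Further restriction cannot increase $D$, so it suffices to check one value $\rho=\Omega(1/\sigma)$. Combinations preserve tameness, since their depth is at most the sum of the depths of their inputs.

Tameness implies the lemma. Summing over accepting leaves shows that a decision tree of depth $D$ has $L_r\le\binom Dr$. Also $\mathbb E\,\widehat{F|R_\rho}(S)=\rho^{|S|}\hat F(S)$. Thus, with $J=r$ and $\rho=1/(C\sigma)$,
$$L_r(F)\le\rho^{-r}\,\mathbb E\binom Dr=O(\sigma^r).$$

*Wide ORs.* Let $G$ be a wide OR of juntas, in which case put $\mu=1$, or a wide OR of members of a $\sigma$-tame family, in which case put $\mu=\sigma\log n$. Then:

$(*)$ For every $J$ there are $\rho_1$ and $w\ge1$ with $w/\rho_1=O(\mu)$ such that $G|R_{\rho_1}$ is a DNF of width $w$, except with probability $n^{-J-1}$.

In the first case take $\rho_1=1$. In the second, take $\rho_1=1/(C\sigma)$ and $w=\lceil C\log n\rceil$ for a large $C$, and use a union bound over the inputs.

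Now apply $R_{\rho_2}$ with $\rho_2=1/(2c_0w)$. The switching lemma gives $\Pr[D\ge t]\le2^{-t}+n^{-J}$. Since $D\le n$, this shows that $G$ is $\mu$-tame. By induction, families in $\mathcal C_j$ are $(\log n)^{j-1}$-tame.

*Narrow ORs.* Let $F=\bigvee_{i\le m}F_i$, where $m=(\log n)^{O(1)}$ and $F_i\in\mathcal C_j$. Each $F_i$ is a combination of at most $c=O(1)$ wide ORs satisfying $(*)$ with $\mu=(\log n)^{j-1}$. Choose an integer $s=O(\log\log n)$ with $2^s\ge\max(2cm,\log n)$.

Apply $R_{\rho_1}$ and $R_{\rho_2}$ as above. Let $T$ be the least depth of a decision tree at whose leaves all these wide ORs have depth at most $s$. By $(*)$ and the multi-switching lemma,
$$\Pr[T>t]\le2^{s-t}+n^{-J}.\tag2$$
At each leaf, $F$ is a DNF of width $cs$. Apply a third restriction with
$$\rho_3=\frac1{2c_0(c+J+1)s},$$
and let $D$ be the resulting depth of $F$.

Put $t_0=s+\lceil J\log_2n\rceil$. By (2), the switching lemma and a union bound over at most $2^{t_0}$ leaves,
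$$\Pr[D>3t_0]\le2n^{-J}+2^{t_0}2^{-2t_0}\le3n^{-J}.\tag3$$

If $T\le(J+1)s$, then before the third restriction $F$ is a DNF of width $(c+J+1)s$. By the switching lemma, this case contributes $O(1)$ to $\mathbb ED^J$. By (2), the other case has probability $O((\log n)^{-J})$. By (3), it contributes at most
$$(3t_0)^J\,O((\log n)^{-J})+n^J\cdot3n^{-J}=O(1).$$
Since $1/(\rho_1\rho_2\rho_3)=O(\mu\log\log n)$, the function $F$ is $(\log n)^{j-1}\log\log n$-tame. Together with the result for wide ORs, this gives the claim for $\mathcal S_j$ by induction. ∎

## 3. The upper bounds

### 3.1 Host graphs

We start from a block version of Shelah's reduction. A *host* is a random ordered graph $H$ whose vertices are divided, in a fixed way, into $n_0$ *permanent* vertices and $N$ *optional blocks* of size $h$. For $z\in\{0,1\}^N$, let $H_z$ be induced by the permanent vertices and the blocks $i$ with $z_i=1$.

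Put $F_H(z)=1$ if $H_z\models A$, and $F_H(z)=0$ otherwise. Let $g_H(i)$ be the mean of $F_H$ on slice $i$. For each fixed $z$ in slice $i$, the graph $H_z$ is distributed as $G_{n_0+hi}$. Therefore
$$\mathbb E\,g_H(i)=f(n_0+hi).\tag4$$

Fix $H$. For a tuple $\bar a$ of vertices, let $P_{\bar a}(z)$ indicate that all its entries lie in $H_z$. This is a junta. Let $[\varphi(\bar a)](z)$ indicate that $P_{\bar a}(z)=1$ and $H_z\models\varphi(\bar a)$. For atomic $\varphi$, this function is $0$ or $P_{\bar a}$. Conjunction translates to conjunction, and
$$[\neg\varphi(\bar a)]=P_{\bar a}\wedge\neg[\varphi(\bar a)],\qquad[\exists\bar y\,\varphi(\bar a,\bar y)]=\bigvee_{\bar b}[\varphi(\bar a,\bar b)].\tag5$$
So $F_H$ has a circuit of bounded depth and size $|H|^{O(1)}$.

Take $n_0=0$, $h=1$ and $N=2n+r$. Equation (4), Lemma 4 and the Fourier bounds give, for every sentence and every fixed $r$, the preliminary estimate
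$$|\Delta^rf(n)|\le(\log n)^{O(1)}n^{-r}.\tag6$$

### 3.2 Permanent blocks

Now put $h=\lceil\log^2n\rceil$, $j=\lfloor n/(4h)\rfloor$, $N=2j+r$ and $n_0=n-jh$. Arrange the host as consecutive intervals $B_0,\dots,B_{2N}$. The odd-numbered blocks are optional and have size $h$. The permanent vertices are distributed as evenly as possible among the even-numbered blocks. For large $n$, each of these has size between $h$ and $2h$.

Let $v$ exceed the number of quantifier occurrences in $A$. All formulas below have bounded length and at most $v$ variables. Consider the extension property:

**(E)** For every interval $I$ of $\lfloor h/v\rfloor$ vertices, every set $X$ of at most $v$ vertices and every $Y\subseteq X$, some vertex of $I\setminus X$ has neighbourhood exactly $Y$ in $X$.

It fails with probability at most $n^{O(1)}(1-2^{-v})^{\lfloor h/v\rfloor-v}=e^{-\Omega(\log^2 n)}$. Fix a host satisfying (E).

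The *distance* between two vertices is the absolute difference of their block indices. The *anchors* of a tuple are its entries together with the first and last vertices of $H$. A tuple is *scattered* if its anchors are pairwise at distance at least $3$.

**Lemma 6.** The following hold uniformly in $H$ and $\bar a$.

(a) If $\varphi$ is $\Sigma_1$, then $[\varphi(\bar a)]$ depends only on optional blocks within distance $1$ of an entry of $\bar a$.

(b) If $\varphi$ is a Boolean combination of $\Sigma_i$ formulas, or has quantifier depth at most $i$, where $i\ge1$, then $[\varphi(\bar a)]\in\mathcal C_{i-1}$.

(c) If $\varphi$ has quantifier depth at most $i$, where $i\ge2$, and $\bar a$ is scattered, then $[\varphi(\bar a)]\in\mathcal S_{i-2}$.

*Proof.* (a) Suppose $z$ and $z'$ agree on the stated blocks and $[\varphi(\bar a)](z)=1$. Choose witnesses for $\varphi$ in $H_z$. The entries of $\bar a$ cut the remaining vertices of $H$ into intervals, which we call gaps.

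If a gap contains no whole permanent block, every optional block meeting it is within distance $1$ of an entry. Witnesses in such gaps, and witnesses equal to entries, therefore lie in $H_{z'}$. Keep them.

In each other gap, choose a permanent block and $v$ disjoint subintervals of it of length $\lfloor h/v\rfloor$. Replace the distinct witnesses in this gap, in increasing order, by vertices in successive subintervals. By (E), each replacement can be given the required adjacencies to $\bar a$, to the witnesses kept, and to all earlier replacements. The new tuple lies in $H_{z'}$ and has the same atomic type. Hence $[\varphi(\bar a)](z')=1$.

(b) The case $i=1$ follows from (a). The induction step is (5).

(c) It suffices to treat $\varphi=\exists y\,\theta$, where $\theta$ has depth at most $i-1$. Call a vertex $b$ *near* if it is within distance $3$ of an anchor of $\bar a$, and *far* otherwise. There are $O(h)$ near vertices. If $b$ is far, then $\bar ab$ is scattered.

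First let $i=2$. Every gap of a scattered tuple contains a permanent block. By (E), the truth of a depth-one formula at such a tuple, in any $H_z$ containing it, is determined by its atomic type.

Suppose that $[\theta(\bar a,b)]$ is not identically zero for some far $b$. By (E), there is a permanent vertex $b'$ within distance $1$ of $b$ with the same adjacencies to $\bar a$. Then $\bar ab'$ is scattered and has the same atomic type as $\bar ab$. So $b'$ is a witness whenever $\bar a$ is present, and $[\varphi(\bar a)]=P_{\bar a}$.

Otherwise only near vertices contribute to (5). By (a), $[\varphi(\bar a)]$ then depends only on the $O(1)$ blocks within distance $4$ of an anchor. In both cases it is a junta.

For $i>2$, split the OR in (5) into far and near vertices. The far vertices give a wide OR of members of $\mathcal S_{i-3}$, by induction. The near vertices give a narrow OR of members of $\mathcal C_{i-2}$, by (b). The result lies in $\mathcal S_{i-2}$. ∎

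**Proof of Theorems 1(a) and 2(a).** The empty tuple is scattered. Thus (E) implies $F_H\in\mathcal S_{q-2}$ in Theorem 1, and $F_H\in\mathcal C_{k-1}$ in Theorem 2. Put $\sigma=(\log n)^{q-3}\log\log n$ or $\sigma=(\log n)^{k-2}$, respectively.

Since $N=\Theta(n/h)$, equation (4) and Lemmas 4 and 5 give
$$|\Delta_h^rf(n)|=O\big((\sigma/N)^r\big)+e^{-\Omega(\log^2n)}=O\big((h\sigma/n)^r\big).$$
By (6) with $r+1$ in place of $r$, each summand in (1) differs from $\Delta^rf(n)$ by at most $rh(\log n)^{O(1)}n^{-r-1}=o(n^{-r})$. Therefore
$$\Delta^rf(n)=h^{-r}\Delta^r_hf(n)+o(n^{-r})=O\big((\sigma/n)^r\big).\qquad∎$$

## 4. The lower bounds

We simulate a read-once AND/OR tree of the kind used for approximate majority [OW, Am]. Subsets of a short initial segment are represented by neighbourhoods, in the spirit of [CHS]. The work lies in doing this without spending extra quantifiers.

### 4.1 Amplification

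Fix $d\ge1$ and let $a\to\infty$ through the integers. Put $M=2^a$ and $\beta=\log M$. For $\lambda>0$ define
$$p_0=e^{-\lambda},\qquad p_i=(1-p_{i-1})^M\quad(1\le i\le d).$$

**Lemma 7.** Let $1\le\gamma=\gamma(a)\le\sqrt\beta$. There is $\lambda_a\sim\beta$ such that, for each fixed $t$,
$$\lambda=\lambda_a\Big(1+(-1)^d\frac{t+o(1)}{\gamma\beta^d}\Big)\quad\Longrightarrow\quad-\log p_d=\gamma\exp\Big(\frac{t+o(1)}\gamma\Big).$$

*Proof.* We have $-\log p_{i-1}=\psi(-\log p_i)$, where $\psi(y)=-\log(1-e^{-y/M})$ is a decreasing bijection of $(0,\infty)$. Uniformly for $1/\beta\le y\le2\beta$,
$$\psi(y)=\beta-\log y+o(1)\sim\beta,\qquad\psi'(y)=-\frac1{M(e^{y/M}-1)}\sim-\frac1y.$$
Let $\Lambda(s)$ be the result of applying $\psi$ to $e^s$ a total of $d$ times. Uniformly for $|s|\le\log\beta$, we get $\Lambda(s)\sim\beta$ and $\Lambda'(s)\sim(-1)^d\beta^{1-d}$.

Take $\lambda_a=\Lambda(\log\gamma)$. The given $\lambda$ is then $\Lambda(s)$ with $s=\log\gamma+(t+o(1))/\gamma$, and $-\log p_d=e^s$. ∎

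### 4.2 The common setting

Put $K=d+1$ and $\ell=Ka$. For $0\le c\le d$, let $I_c=\{z\in[\ell]:z\equiv c\pmod K\}$, so that $|I_c|=a$. Each construction specifies $\gamma$ and a number $\pi\in\{2^{-\ell},a2^{-\ell}\}$. For a fixed integer $t$, put
$$n_a=\lfloor\lambda_a/\pi\rfloor,\qquad h_a=\Big\lfloor\frac{n_a}{\gamma\beta^d}\Big\rfloor,\qquad n=n_a+(-1)^dth_a.$$
Then $\lambda=n\pi$ satisfies the hypothesis of Lemma 7. Also $\beta=\Theta(\log n)$, and $n\ge2^{\ell-1}$ for large $a$.

In each construction we shall show that
$$f_A(n)\to\Phi(t)\quad(a\to\infty)\tag7$$
for a nonconstant function $\Phi:\mathbb Z\to[0,1]$. Such a function is not a polynomial, so for every $r$ some $r$-th difference of $\Phi$ is nonzero. By (1), there are then integers $n'\sim n_a$ with
$$|\Delta^rf_A(n')|=\Omega(h_a^{-r})=\Omega\Big(\big(\gamma(\log n')^d/n'\big)^r\Big).$$
So Theorem 2(b) follows from (7) with $d=k-2$ and $\gamma=1$. Theorem 1(b) follows from (7) with $d=q-3$ and $\gamma=\log(\ell/d)\sim\log\log n$.

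To prove (7), we use a random ordered graph with $2\ell$ *head* vertices followed by a Poisson($n$) number of *body* vertices. With high probability (whp) its size is within $n^{2/3}$ of $n$. By (6), it satisfies $A$ with probability $f_A(n)+o(1)$.

The *trace* of a vertex on a set $Z$ is its neighbourhood in $Z$. The numbers of body vertices with the various traces on the head are independent Poisson variables. They are also independent of the graph induced on the head.

The following hold whp.

**(P1)** If $Z\subseteq[2\ell]$ and $|Z|\le0.9\ell$, every subset of $Z$ is the trace on $Z$ of a body vertex.

**(P2)** The head vertices have distinct traces on $I_0$. None of these traces is an initial segment of $I_0$, where $\emptyset$ and $I_0$ count as initial segments.

Indeed, the failure probabilities are at most $3^{2\ell}\exp(-n2^{-0.9\ell})$ and $O(\ell^22^{-a})$, respectively.

A triple of vertices $(s,v,v')$ *codes* the set $\{z\le s:z\sim v\}\cup\{z>s:z\sim v'\}$. Membership in a coded set is quantifier-free. By (P1), applied to two halves, every subset of $[1,1.5\ell]$ is the restriction of a coded set.

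Define the $\Pi_3$ formula of depth $4$
$$\mathrm{Full}(u):\quad\forall y\ \forall w\le u\ \exists y'\ \forall z\le u\ \big[(z\sim y\leftrightarrow z\sim y')\leftrightarrow z\ne w\big].$$
It says that the set of traces on $[u]$ is closed under changing one coordinate, that is, every subset of $[u]$ is a trace. This property is downward closed in $u$.

For the rest of this subsection let $\pi=2^{-\ell}$. Then whp:

**(P3)** $\mathrm{Full}(\ell-K)$ holds and $\mathrm{Full}(\ell)$ fails.

To see this, recall that $\lambda\sim a\log2$. The expected number of traces on $[\ell-K]$ missed by the body is $2^{\ell-K}e^{-2^K\lambda}=o(1)$. The number missed on $[\ell]$ is binomial with mean $2^{(K-1+o(1))a}$. So whp it exceeds $2\ell$, the number of head vertices.

For sets $W_c\subseteq I_c$, define events as follows.

* $E_0(W_0;W_1,\dots,W_d)$: no body vertex has trace $W_0\cup\dots\cup W_d$ on $[\ell]$.
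* $E_i(W_0;W_{i+1},\dots,W_d)$: the event $E_{i-1}(W_0;W_i,\dots,W_d)$ fails for every $W_i\subseteq I_i$.

By independence of the Poisson counts, each event $E_i$ has probability $p_i$. The events $E_d(W_0)$, for $W_0\subseteq I_0$, are independent of one another and of the graph on the head.

### 4.3 Proof of Theorem 2(b) for $k\ge4$

Take $d=k-2$, $\gamma=1$ and $\pi=2^{-\ell}$. With a vertex $u$ and coded sets $X_0,\dots,X_d$ as parameters, put
$$\theta_0:\quad\neg\exists y\,\forall z\le u\Big[(z\in X_0\to z\not\sim y)\wedge\bigwedge_{c=1}^d\big(z\in X_c\to(z\sim y\leftrightarrow z\sim x_c)\big)\Big]$$
and $\theta_i=\forall x_i\,\neg\theta_{i-1}$. Then $\theta_i$ is $\Pi_{i+2}$.

Let $A$ assert that there are vertices $u',u$ and coded sets $X_0,\dots,X_d$ such that:

1. $X_c\cap[u]$ is the residue class $c$ modulo $K$ in $[u]$, for each $c$;
2. $u\in X_0$, $u=u'+K$, $\mathrm{Full}(u')$ and $\neg\mathrm{Full}(u)$;
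3. $\neg\theta_d$.

Condition 1 is $\Pi_2$. It says that the sets partition $[u]$, that the first vertex is in $X_1$, and that passing to a successor within $[u]$ increases the index by one modulo $K$. Condition 2 is $\Sigma_4$, and condition 3 is $\Sigma_k$. Thus $A$ is equivalent to a $\Sigma_k$ sentence.

By (P1) and (P3), conditions 1 and 2 can be satisfied, and they force $u=\ell$ and $X_c\cap[u]=I_c$. By (P1), the trace of $x_c$ on $I_c$ ranges over all subsets. By (P2), no head vertex can serve as $y$. So whp $A$ holds exactly when $E_d(\emptyset)$ fails. Lemma 7 gives (7) with $\Phi(t)=1-\exp(-e^t)$. ∎

### 4.4 Proof of Theorem 2(b) for $k=3$

Here $\mathrm{Full}$ has too many alternations. Take $d=1$, $\gamma=1$ and $\pi=a4^{-a}$, so that $n\sim4^a\log2$. For $m\ge1$, define two events.

* $U_m$: some vertex $v$ has trace $\{2,4,\dots,2m\}$ on $[2m]$.
* $V_m$: some vertex $x$ has a trace $W$ on $\{1,3,\dots,2m-1\}$ such that no vertex has trace $W\cup\{2,4,\dots,2i\}$ on $[2m]$ for any $0\le i<m$.

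Let $A$ say that $U_m$ and $V_m$ both hold for some $m$. This is a $\Sigma_3$ sentence. Quantify $u=2m$, $v$ and $x$ existentially. The condition on $v$ is $\Pi_2$: adjacency to $v$ alternates along $[u]$, fails at the first vertex and holds at $u$. The condition on $x$ is also $\Pi_2$. It says that there is no $y\not\sim u$ such that, for all $z,z'\le u$,
$$\big(z\not\sim v\to(z\sim y\leftrightarrow z\sim x)\big)\ \wedge\ \big((z<z'\wedge z\sim v\wedge z'\sim v\wedge z'\sim y)\to z\sim y\big).$$

For $m\le a+1$, every $W$ is available by (P1). The body misses the $m$ traces associated with $W$ with probability $\exp(-nm4^{-m})$, independently for different $W$.

For $m<a$ this probability is at most $2^{-4a+o(a)}$. By a union bound, whp all $V_m$ with $m<a$ fail.

By (P2), head vertices cannot serve as $v$ or $y$ when $m\ge a$. For $m=a+1$ the probability above is $2^{-a/4+o(a)}$, so whp $V_{a+1}$ holds.

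The events $U_m$ decrease with $m$. Hence whp $A$ is equivalent to $U_{a+1}\vee(U_a\wedge V_a)$. Up to events of probability $o(1)$, the events $U_a$ and $U_{a+1}$ are determined by the body vertices adjacent to $2a$, and $V_a$ by the other body vertices. These two collections are independent. Finally,
$$\Pr[U_a]\to\tfrac12,\qquad\Pr[U_{a+1}]\to1-2^{-1/4},\qquad\Pr[V_a]=1-p_1+o(1).$$
So (7) holds with
$$\Phi(t)=1-2^{-1/4}+\big(2^{-1/4}-\tfrac12\big)\big(1-\exp(-e^t)\big).\qquad∎$$

### 4.5 Proof of Theorem 1(b)

Take $d=q-3\ge26$, $\gamma=\log(\ell/d)$ and $\pi=2^{-\ell}$. Put $b=\lceil\log_2(d+2)\rceil$, and note that $d\ge4b+6$. We work on the event that (P1)–(P3) hold.

The main chain of quantifiers will be $u,x_d,\dots,x_1,y,z$. The variable $u$ supplies an additional OR of $\Theta(\log n)$ inputs. No quantifiers remain for the sets $X_c$, so the outer variables $x_i$ will encode these sets in addition to their own data.

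**Auxiliary formulas.** For $0\le i\le K$, repeated halving expresses $w'=w+i$ in depth at most $b+1$.

Let $\mathrm{Res}_c(z)$ say that some coded set contains $z$, is $K$-periodic on $[z]$, and agrees with the residue class $c$ on $[\min(z,K)]$. This takes three quantifiers for the code, two for a pair $w,w'\le z$, and the distance formulas. So its depth is at most $b+6$. It always implies $z\equiv c\pmod K$, and the converse holds for $z\le1.5\ell$.

By (P3), the formula
$$\mathrm{Low}(z):\quad\forall w<z\,(\mathrm{Res}_0(w)\to\mathrm{Full}(w))$$
defines $[\ell]$. Its depth is at most $b+7$. Call $u$ *admissible* if it satisfies
$$\mathrm{Adm}(u):\quad\neg\mathrm{Low}(u)\ \wedge\ \exists v\,\forall z\le u\,(\mathrm{Res}_0(z)\vee z\sim v).$$
This formula has depth at most $b+8$.

The second conjunct is downward closed in $u$. For small fixed $\varepsilon>0$, at $u=\lfloor(1\pm\varepsilon)\ell K/d\rfloor$ it asks for a common neighbour of $(1\pm\varepsilon)\ell+O(1)$ specified vertices. Since $n=2^{(1+o(1))\ell}$, whp it holds for the minus sign and fails for the plus sign. Therefore the admissible vertices form an interval $(\ell,\ell+m]$, where
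$$m\big/(\ell/d)\to1\quad\text{in probability}.\tag8$$
In particular, whp they are all at most $1.05\ell$.

**Encoding the classes.** Give a vertex $z$ the *colour* $c$ if $z\in I_c$, and the colour $K$ if $z>\ell$. Write colours with $b$ binary digits. Divide the indices $d-3b+1,\dots,d$ into $b$ triples of consecutive integers, and assign one digit to each triple.

For an index $i$ in one of these triples, let $\Gamma_i(u,x_i)$ say:

> For every $z\le u$ whose residue $c\in\{0,\dots,d\}$ modulo $K$ satisfies $c\not\equiv i\pmod3$, we have $z\sim x_i$ if and only if the assigned digit of the colour of $z$ is $1$.

Written with $\mathrm{Res}_c$ and $\mathrm{Low}$, this has depth at most $b+8$. That is at most $i+1$, because $i\ge d-3b+1\ge b+7$. For all other $i$, let $\Gamma_i$ be true.

For admissible $u$, these conditions have two properties.

*First, they determine the colours.* For each $z\le u$, exactly two members of each triple are constrained at $z$. So the majority of the three adjacencies to $z$ is the correct digit. Hence there are quantifier-free formulas $\mathrm{Col}_c(z,x_1,\dots,x_d)$ that define $I_c$ within $[u]$ whenever all the $\Gamma_i$ hold.

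*Second, they leave the data free.* The condition $\Gamma_i$ constrains no position in $I_i$. The constrained positions, together with $I_i$, lie in at most $2K/3+2$ residue classes. Since $K\ge27$, their number is at most
$$\Big(\frac23+\frac2{27}\Big)(1.05\ell+K)<0.9\ell.$$
By (P1), every subset of $I_i$ is the trace of a vertex satisfying $\Gamma_i$.

**The sentence.** Write $x_0$ for $u$, and put
$$\begin{aligned}
\theta_0&:\quad\neg\exists y\Big[y\ne u\wedge\forall z\le u\bigwedge_{c=0}^d\big(\mathrm{Col}_c(z,\bar x)\to(z\sim y\leftrightarrow z\sim x_c)\big)\Big],\\
\theta_i&:\quad\forall x_i\,(\Gamma_i\to\neg\theta_{i-1})\qquad(1\le i\le d),\\
A&:\quad\exists u\,(\mathrm{Adm}(u)\wedge\theta_d).
\end{aligned}$$
By induction, $\theta_i$ has depth $i+2$. Since $b+8\le d+2$, the sentence $A$ has depth $d+3=q$.

Let $u$ be admissible, and let $W_c$ be the trace of $x_c$ on $I_c$. If all the $\Gamma_i$ hold, then (P2) forces any witness $y$ in $\theta_0$ to be a body vertex. So $\theta_0$ expresses $E_0(W_0;W_1,\dots,W_d)$. By the second property and induction, $\theta_i$ expresses $E_i$ whenever $\Gamma_{i+1},\dots,\Gamma_d$ hold. Thus $A$ holds exactly when $E_d(W_0)$ holds for the trace $W_0$ of some admissible $u$.

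Condition on a head graph satisfying (P2). The events $E_d(W_0)$ belonging to different head vertices are then independent. By Lemma 7, each has probability
$$p_d=e^{-\gamma-t+o(1)}\sim e^{-t}d/\ell.$$
By (8), for every fixed $\varepsilon>0$, the admissible interval is whp sandwiched between the two deterministic intervals $(\ell,\ell+(1\pm\varepsilon)\ell/d]$. So $\Pr[A]$ lies between the two values $1-\exp(-(1\pm\varepsilon)e^{-t})$, up to $o(1)$. Letting $\varepsilon\to0$ gives (7) with $\Phi(t)=1-\exp(-e^{-t})$. ∎

## 5. Modular counting

A *$\delta$-error probabilistic polynomial* for a Boolean function is a random polynomial over $\mathbb F_p$ that agrees with it at each input with probability at least $1-\delta$. We use three known results.

* An OR of any number of inputs has such a polynomial of degree $O(\log(1/\delta))$ [Ra, Sm].
* A symmetric function of $T$ inputs has one of degree $O(\sqrt{T\log(1/\delta)})$ [AW].
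* **Robust Hegedűs lemma** (a special case of [Sr, Lemma 3.1]). Let $Q$ be a sufficiently large power of $p$. Suppose a polynomial over $\mathbb F_p$ in $2Q^2$ variables is nonzero on at most an $e^{-100}$ fraction of slice $Q^2$, and on at least an $e^{-1/100}$ fraction of slice $Q^2+Q$. Then its degree is $\Omega(Q)$.

As in work on the coin problem (see [Sr]), we amplify a small advantage and then apply the degree lower bound.

**Proof of Theorem 3.** Put $\varepsilon=|f(n+h)-f(n)|$. We may assume $h\le n$ and $\varepsilon\ge1/n$. Negating $A$ if necessary, assume $f(n+h)>f(n)$.

Let $Q$ be the largest power of $p$ that divides $h$ and is at most $n/h$. Either $Q=1/|h|_p$ or $pQ>n/h$, so
$$1/Q\le|h|_p+ph/n.$$
It therefore suffices to prove $Q=O((\log n)^q/\varepsilon)$. We may assume that $Q$ is large.

Use hosts with $n-hQ$ permanent vertices and $2Q^2$ optional blocks of size $h/Q$. They have at most $2n$ vertices. For each fixed $z$ in slice $Q^2$, the graph $H_z$ is distributed as $G_n$. For each fixed $z$ in slice $Q^2+Q$, it is distributed as $G_{n+h}$.

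Put $\delta=e^{-100}/10$, and take $T=\lceil1/(\delta\varepsilon^2)\rceil=O(n^2)$ independent hosts. Consider the test that accepts $z$ when the average of the $T$ values $F_H(z)$ exceeds $f(n)+\varepsilon/2$. By Chebyshev's inequality, it rejects each point of the first slice, and accepts each point of the second, with probability at least $1-\delta$.

For each fixed host, $F_H$ has a $(\delta/T)$-error probabilistic polynomial of degree $O((\log n)^q)$. To build it, follow (5) and approximate each of the $n^{O(1)}$ ORs with error $\delta n^{-C}$, for a large constant $C$. An ordinary quantifier multiplies the degree by $O(\log n)$. A modular quantifier is computed exactly by
$$P_{\bar a}\cdot\Big(1-\Big(\sum_b[\varphi(\bar a,b)]-i\Big)^{p-1}\Big).$$
Modular quantifiers and Boolean connectives thus cost only constant factors in the degree.

Compose these polynomials with a $\delta$-error probabilistic polynomial for the threshold function on $T$ inputs. The result has degree $O((\log n)^q/\varepsilon)$. At each point of the first slice it equals $0$, and at each point of the second it equals $1$, except with probability at most $3\delta$.

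By averaging, we can fix all the randomness so that the two error fractions sum to at most $6\delta<e^{-100}$. The robust Hegedűs lemma now gives $Q=O((\log n)^q/\varepsilon)$. ∎
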